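# A back-and-forth proof of Carleman approximation by holomorphic automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Huang, Kutzschebauch and Wold proved that every diffeomorphism of $\mathbb R^n$, $n\ge2$, can be approximated in the Whitney topology by automorphisms of $\mathbb C^n$ preserving $\mathbb R^n$. They also proved a general version for real forms of Stein manifolds with the $\sigma$-density property. We give a short proof of the general theorem. It uses no polynomial convexity, no Mergelyan or Oka–Weil theorem, and no push-out theorem. The approximant is obtained as $FG^{-1}$, where $F$ and $G$ are corrected in turn. The same proof covers the volume-preserving and Hamiltonian cases and removes a hypothesis from the former.

## 1. Introduction

Let $X$ be a Stein manifold of dimension $n$ with an antiholomorphic involution $\sigma$. Let $M$ be a nonempty union of components of the fixed set of $\sigma$.

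If $f\colon X\to\mathbb C^N$ is a proper holomorphic embedding and $f^*=\overline{f\circ\sigma}$, then $(f+f^*,\,i(f-f^*))$ is a proper holomorphic embedding that turns $\sigma$ into complex conjugation. So we assume throughout that $X\subset\mathbb C^q$ and $M\subset\mathbb R^q$ are closed submanifolds and that $\sigma(z)=\bar z$.

A holomorphic vector field $W$ on $X$ is *real* if $W(\bar z)=\overline{W(z)}$. We say that $X$ has the *$\sigma$-density property* if the complete real holomorphic fields generate a dense complex Lie subalgebra of all holomorphic fields, in the compact-open topology. This is the real version, from [DHKW], of Varolin's density property [V].

Let $\mathcal A$ be the group of holomorphic automorphisms of $X$ that commute with $\sigma$ and map $M$ onto $M$. Let $\nabla$ be the covariant derivative of any Riemannian metric on $M$.

**Theorem A.** *Suppose that $X$ has the $\sigma$-density property. Let $\varphi$ be a diffeomorphism of $M$ smoothly isotopic to the identity, and let $\varepsilon\colon M\to(0,\infty)$ be continuous. Then there is $\Phi\in\mathcal A$ such that*

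$$|\nabla^k(\Phi-\varphi)(x)|<\varepsilon(x)\qquad\text{for all }x\in M\text{ and }0\le k\le 1/\varepsilon(x).\tag{1}$$

**Corollary B.** *Let $n\ge2$. For every diffeomorphism $\varphi$ of $\mathbb R^n$ and every continuous $\varepsilon>0$, there is an automorphism $\Phi$ of $\mathbb C^n$ with $\Phi(\mathbb R^n)=\mathbb R^n$ that satisfies (1).*

Taking $\varepsilon\le1/k$ gives approximation in the Whitney $C^k$-topology, so these statements contain Theorems 3.3 and 1.1 of [DHKW]. For small $\varepsilon$, the map $\Phi|_M$ is itself isotopic to the identity, as the formulation in [DHKW, Theorem 1.9] requires. To see this, project $(1-t)\varphi+t\Phi$ to $M$ through a tubular neighbourhood, and recall that diffeomorphisms form a Whitney $C^1$-open set.

### Previous work

The subject rests on Andersén–Lempert theory [AL, FR]. Kutzschebauch and Wold [KW] obtained Carleman approximation by automorphisms on $\mathbb R^s\subset\mathbb C^n$, $s<n$, without preserving $\mathbb R^s$. Hamiltonian versions that preserve the real form are due to Deng and Wold [DW], Huang [H], and Huang and Kutzschebauch [HK]. Theorem A and Corollary B, with $k$ fixed, are due to Deng, Huang, Kutzschebauch and Wold [DHKW]. I know of no other proof of them.

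The proof in [DHKW] has two parts. The local part uses the Chirka–Smirnov theorem on polynomial convexity, a parametric $C^k$ Mergelyan theorem for sections of bundles, the Oka–Weil theorem, and a convergence theorem for product formulas.

The global part is an induction with four conditions and a separate base case. Each step chooses six radii, applies the local theorem twice, cuts off two isotopies, and estimates the error region by region. A push-out theorem then gives convergence.

### What is new

The contribution of this paper is the proof. It makes three simplifications.

1. **A symmetric induction.** We build two sequences of automorphisms and correct them alternately. Each step chooses one radius and applies one lemma. There is no separate base construction and no error estimate by regions. The limits are automorphisms because both sequences and their inverses are Cauchy.
2. **Approximation of velocities.** We approximate the velocity of an isotopy by velocities of paths in $\mathcal A$. One cutoff then makes the isotopy *equal* to such a path on a prescribed compact set.
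3. **An explicit holomorphic approximation.** The induction tolerates any loss of radius. A Gaussian convolution can therefore replace the convexity, Mergelyan and Oka–Weil theorems.

The proof of Theorem A uses three standard results:

- the embedding theorem for Stein manifolds, used above;
- Cartan's Theorem A, in the form that every tangent vector to a Stein manifold is a value of a global holomorphic field;
- uniqueness for ordinary differential equations, and continuous dependence of flows, with their derivatives, on the field.

For the first two see [Hö]. Both are trivial for $\mathbb C^n$. No result of [DHKW] is assumed.

There are two by-products. The order $k$ in (1) may grow at infinity, and the volume-preserving theorem holds without a hypothesis on critical points (Section 5).

Several ingredients are borrowed. Pushing the remaining isotopy to infinity is the strategy of the papers cited above. The symmetrized embedding and the passage from brackets to sums are standard and appear in [DHKW]. The fast switching in Lemma 1 is a classical device of control theory; see [ABS, §6.4]. The Gaussian estimate in Lemma 2 goes back to Whitney [Wh]. Alternating corrections are familiar from back-and-forth and intertwining arguments in other fields.

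## 2. Conventions

For $r\ge0$ put $B_r=\{z\in X:|z|<r\}$, and let $K_r$ be its compact closure. Thus $B_0=K_0=\emptyset$. Products of maps are compositions.

Families indexed by $t\in[0,1]$ are smooth in all variables. **Convergence** means locally uniform convergence with all space derivatives, uniformly in $t$. For holomorphic objects, the Cauchy estimates take care of the derivatives. This convergence is metrizable, so approximations can be made in succession.

A **path** in $\mathcal A$ or in $\operatorname{Diff}(M)$ is a family $g_t$ with $g_0=\mathrm{id}$. Its **velocity** is the time-dependent field $v(g)_t=\dot g_t\circ g_t^{-1}$. By the chain rule,

$$v(gh)_t=v(g)_t+(g_t)_*\,v(h)_t.\tag{2}$$

Real holomorphic fields are tangent to $M$. If such a field $Y$ is complete, its flow $e^{sY}$, $s\in\mathbb R$, lies in $\mathcal A$. Every holomorphic field is uniquely $W'+iW''$ with $W',W''$ real. Its *real part* $W'(z)=\frac12\big(W(z)+\overline{W(\bar z)}\big)$ depends continuously on $W$.

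Let $D_r$ be the group of endpoints $\psi_1$ of those paths $\psi_t$ in $\operatorname{Diff}(M)$ that fix $M\cap B_r$ pointwise for all $t$. The hypothesis on $\varphi$ in Theorem A says that $\varphi\in D_0$.

A *null sequence* is a sequence $h_\nu\to\mathrm{id}$ in $\operatorname{Diff}(M)$ with supports in one compact set. Call $\mathcal U\subset\operatorname{Diff}(M)$ **stable** if, for every $\psi\in\mathcal U$ and every null sequence $h_\nu$, we have $\psi h_\nu\in\mathcal U$ for large $\nu$. Inverses and conjugates of null sequences are null. Hence, if $\mathcal U$ is stable, so are $\mathcal U^{-1}$ and $f\,\mathcal U g$ for all $f,g\in\operatorname{Diff}(M)$.

## 3. Three lemmas

In this section $X$ has the $\sigma$-density property.

**Lemma 1.** *Every family $W_t$ of real holomorphic fields is a limit of velocities of paths in $\mathcal A$.*

*Proof.* Let $E$ be the closed real span of the complete real fields. If $Y$ and $Z$ are complete and real, so is $(e^{sY})^*Z$, and therefore

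$$[Y,Z]=\lim_{s\to0}\frac{(e^{sY})^*Z-Z}{s}\in E.$$

So $E$ is a real Lie algebra, and the complex Lie algebra $E+iE$ is dense by hypothesis. Taking real parts shows that $E$ contains every real field. Using a partition of unity in $t$, we may thus assume that

$$W_t=\sum_{l=1}^m a_l(t)\,Y_l,$$

with smooth real functions $a_l$ and complete real fields $Y_l$.

Choose smooth $1$-periodic real functions $b_l$ of mean value $1$, with $b_l$ supported in $(\frac{l-1}m,\frac lm)+\mathbb Z$. For $\nu\in\mathbb N$ put

$$S_t=\sum_l a_l(t)\,b_l(\nu t)\,Y_l,\qquad c_l(t)=\int_0^t a_l(s)\big(1-b_l(\nu s)\big)\,ds.$$

Then $W_t=\sum_l\dot c_l(t)Y_l+S_t$. Since $1-b_l$ has a bounded primitive, integration by parts gives $c_l=O(1/\nu)$.

The interval $[0,1]$ splits into finitely many intervals, on each of which $S_t$ is a multiple of a single $Y_l$. So $S$ is the velocity of a path $\Theta$ in $\mathcal A$. Put $T_l=e^{c_1(t)Y_1}\cdots e^{c_l(t)Y_l}$ and $T_0=\mathrm{id}$. By (2), the path $T_m\Theta$ has velocity

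$$\sum_l\dot c_l(t)\,(T_{l-1})_*Y_l+(T_m)_*S_t.$$

As $\nu\to\infty$ we have $T_l^{\pm1}\to\mathrm{id}$, while the coefficients $\dot c_l(t)$ and $a_l(t)b_l(\nu t)$ stay bounded. So this velocity tends to $W_t$. ∎

**Lemma 2.** *Let $r\ge0$, and let $V_t$ be a family of smooth fields on $M$ that vanish on $M\cap B_{3r}$. Then there are paths $A^\nu$ in $\mathcal A$ whose velocities $U^\nu$ satisfy*

$$U^\nu\to V\ \text{ on }M,\qquad U^\nu\to0\ \text{ on }B_r.$$

*Proof.* By Lemma 1 it suffices to find families of real holomorphic fields with these two limits. Since $V$ is a limit of its cutoffs, we may assume that all $V_t$ are supported in one compact set.

By Cartan's Theorem A and taking real parts, finitely many real holomorphic fields $Z_l$ span $TM$ over this set. A partition of unity gives

$$V_t=\sum_l f_l(t,\cdot)\,Z_l,$$

where the $f_l$ are smooth, real, compactly supported, and zero on $M\cap B_{3r}$. Extend each $f_l$ to a smooth real function on $[0,1]\times\mathbb R^q$ with compact support in $\{|y|\ge2r\}$. Set

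$$f_l^\lambda(t,z)=\Big(\frac\lambda\pi\Big)^{q/2}\int_{\mathbb R^q}f_l(t,y)\,e^{-\lambda\sum_j(z_j-y_j)^2}\,dy.$$

These functions are entire in $z$ and real on $\mathbb R^q$, and $f_l^\lambda\to f_l$ on $\mathbb R^q$ as $\lambda\to\infty$. For $|z|<r$ and $|y|\ge2r$,

$$\operatorname{Re}\sum_j(z_j-y_j)^2=|y-\operatorname{Re}z|^2-|\operatorname{Im}z|^2\ge(2r-|z|)^2-|z|^2=4r(r-|z|)>0.$$

Hence $f_l^\lambda\to0$ on $B_r$. The fields $\sum_l f_l^\lambda(t,\cdot)Z_l$ have the required limits. ∎

**Lemma 3.** *Let $r,R\ge0$, and let $\mathcal U$ be a stable set that meets $D_{3r}$. Then there are $A_\nu\in\mathcal A$ such that $A_\nu^{\pm1}\to\mathrm{id}$ on $B_r$, and $A_\nu^{-1}\mathcal U$ meets $D_R$ for all large $\nu$.*

*Proof.* Let $\psi_t$ be a path fixing $M\cap B_{3r}$ pointwise, with $\psi_1\in\mathcal U$. Apply Lemma 2 to its velocity $V$, and put $A_\nu=A^\nu_1$.

Let $K\subset B_r$ be compact and let $\delta>0$ be small. For large $\nu$ we have $|U^\nu|<\delta$ on the closed $\delta$-neighbourhood of $K$ in $X$. A trajectory of $U^\nu$ that starts or ends in $K$ then moves less than $\delta$ in unit time. So $A_\nu^{\pm1}\to\mathrm{id}$ on $B_r$.

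Choose $\chi\in C_c^\infty(M)$ equal to $1$ on an open set $N$ that contains the compact set $\bigcup_t\psi_t(M\cap K_R)$. The fields

$$\psi_t^*\big(\chi\,(U^\nu_t-V_t)\big)$$

are supported in one compact set and tend to $0$. Their flows $h^\nu_t$ therefore exist and tend to the identity, and $h^\nu_1$ is a null sequence. Thus $\psi_1h^\nu_1\in\mathcal U$ for large $\nu$.

By (2), the path $\psi_th^\nu_t$ has velocity $V+\chi(U^\nu-V)$, which equals $U^\nu$ on $N$. For large $\nu$, its trajectories starting in $M\cap K_R$ stay in $N$. By uniqueness of trajectories,

$$\psi_th^\nu_t=A^\nu_t\quad\text{on }M\cap K_R,\text{ for all }t.$$

So the path $(A^\nu_t)^{-1}\psi_th^\nu_t$ fixes $M\cap B_R$ pointwise, and its endpoint lies in $A_\nu^{-1}\mathcal U\cap D_R$. ∎

## 4. Proof of Theorem A and Corollary B

A direct iteration of Lemma 3 is circular. The radius $R$ must be fixed before $A_\nu$ is chosen, but the radius needed for the next step depends on $A_\nu$. Two sequences remove the circularity: while we correct one of them, we take $R$ from the other.

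*Proof of Theorem A.* Put

$$\mathcal U=\big\{\psi\in\operatorname{Diff}(M):\ |\nabla^k(\psi-\varphi)(x)|<\varepsilon(x)/2\ \text{ whenever }k\,\varepsilon(x)\le1\big\}.$$

Over a compact subset of $M$, this imposes finitely many strict inequalities, each on a compact set. So $\mathcal U$ is stable. Put $\mathcal U_j=\mathcal U$ for even $j$ and $\mathcal U_j=\mathcal U^{-1}$ for odd $j$.

We construct $F_0,F_1,F_2,\ldots\in\mathcal A$, starting with $F_0=F_1=\mathrm{id}$. As soon as $F_j$ is known, we fix $r_j\ge j$ with

$$K_j\cup F_j^{-1}(K_j)\subset B_{r_j},$$

taking $r_0=0$. The induction hypothesis is

$$F_j^{-1}\,\mathcal U_j\,F_{j+1}\ \text{ meets }\ D_{3r_j}.\tag{$*_j$}$$

It holds for $j=0$, because $\varphi\in\mathcal U\cap D_0$.

Assume $(*_j)$. Apply Lemma 3 to the stable set in $(*_j)$, with $r=r_j$ and $R=3r_{j+1}$. Put $F_{j+2}=F_jA_\nu$ with $\nu$ large. By the choice of $r_j$, we can arrange that

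$$|F_{j+2}-F_j|+|F_{j+2}^{-1}-F_j^{-1}|<2^{-j}\quad\text{on }K_j.\tag{3}$$

By the lemma, $F_{j+2}^{-1}\,\mathcal U_j\,F_{j+1}$ meets the group $D_{3r_{j+1}}$. Taking inverses gives $(*_{j+1})$.

By (3), the maps $F_{2j}$ and $F_{2j}^{-1}$ converge to holomorphic maps $X\to X$. The two limits are mutually inverse, commute with $\sigma$, and preserve the closed set $M$. So $F_{2j}^{\pm1}\to F^{\pm1}$ for some $F\in\mathcal A$. Likewise $F_{2j+1}^{\pm1}\to G^{\pm1}$ for some $G\in\mathcal A$. Put

$$\Phi=FG^{-1}.$$

By $(*_{2j})$, there is a diffeomorphism $\psi_j$, equal to the identity on $M\cap B_{2j}$, such that

$$\varphi_j:=F_{2j}\,\psi_j\,F_{2j+1}^{-1}\in\mathcal U.$$

On any bounded open subset of $M$ the maps $F_{2j+1}^{-1}$ are uniformly bounded, so $\varphi_j=F_{2j}F_{2j+1}^{-1}$ there for large $j$. Hence $\varphi_j\to\Phi$ on $M$ with all derivatives. Passing to the limit in the inequalities that define $\mathcal U$ gives (1). ∎

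*Proof of Corollary B.* Let $f$ be a power of $z_1$ and let $g$ be a monomial in $z_2,\dots,z_n$. Direct computation gives the identity of Kaliman and Kutzschebauch [KK]:

$$[f\partial_2,\ z_2g\,\partial_1]-[z_2f\,\partial_2,\ g\,\partial_1]=fg\,\partial_1.$$

The four fields on the left are real. They are complete, since each moves only one coordinate, by an affine equation. Permuting coordinates, we obtain every monomial field. So $\mathbb C^n$ has the $\sigma$-density property.

Real affine automorphisms belong to $\mathcal A$. After composing $\varphi$ with one on the left and shrinking $\varepsilon$, we may assume that $\varphi(0)=0$ and $D\varphi(0)=I$. Then

$$\varphi_t(x)=\int_0^1D\varphi(stx)\,x\,ds,$$

which equals $\varphi(tx)/t$ for $t>0$, is a path from the identity to $\varphi$. Theorem A applies. ∎

This completes the proof of the main theorem.

## 5. The volume-preserving and Hamiltonian cases

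Let $\omega$ be a holomorphic $p$-form on $X$ with $\sigma^*\omega=\bar\omega$. Consider two cases.

- **Volume case.** The form $\omega$ is a volume form, $H^{n-1}(M;\mathbb R)=0$, and $\mathfrak g$ is the Lie algebra of holomorphic fields preserving $\omega$.
- **Hamiltonian case.** The form $\omega$ is symplectic, and $\mathfrak g$ is the Lie algebra of holomorphic Hamiltonian fields.

The pullback of $\omega$ to $M$ is a real volume form or symplectic form. Call a field $V$ on $M$ *exact* if $i_V\omega$ is exact. The paths with exact velocity are the volume-preserving isotopies in the first case and the Hamiltonian isotopies in the second.

**Theorem C.** *In either case, suppose that the complete real fields in $\mathfrak g$ generate a dense complex Lie subalgebra of $\mathfrak g$. Let $\varphi$ be the endpoint of a path in $\operatorname{Diff}(M)$ with exact velocity. Then for every continuous $\varepsilon>0$ there is $\Phi\in\mathcal A$ that satisfies $\Phi^*\omega=\omega$ and (1).*

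This contains Theorems 3.7 and 3.9 of [DHKW]. Their Theorem 3.7 assumes both that $H^{n-1}(M)=0$ and that a squared distance function on $M$ has a bounded critical set. We keep the first hypothesis and drop the second. (Their introductory Theorem 1.10 mentions neither hypothesis, but it refers to Theorem 3.7 for its proof.)

We need the classical fact that primitives can be chosen linearly and continuously; see [P]. We include a proof by Weil's method [We].

**Lemma 4.** *For $k\ge1$ there is a continuous linear map $Q$ from smooth $k$-forms on $M$ to smooth $(k-1)$-forms such that $dQ\beta=\beta$ for every exact $\beta$.*

*Proof.* Take a locally finite good cover of $M$, with Čech differential $\delta$ (see [BT, §8]). We use three continuous linear operators on cochains.

- The Poincaré operator $J$, applied on each intersection, satisfies $dJ\gamma=\gamma$ for closed forms $\gamma$ of positive degree.
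- A partition of unity gives an operator $\kappa$ with $\delta\kappa\gamma=\gamma$ whenever $\delta\gamma=0$. It sends $0$-cochains to global forms.
- On constant cochains there is an operator $\tau$ with $\delta\tau\delta=\delta$. Take the transpose of any linear map $u$ on the finite real chains of the nerve that satisfies $\partial u\partial=\partial$. It is continuous because each coordinate of $\tau c$ involves finitely many coordinates of $c$.

Put $\beta_0=J\beta$ and $\beta_a=J\delta\beta_{a-1}$ for $1\le a\le k-1$. If $\beta$ is exact, then $d\beta_0=\beta$ and $d\beta_a=\delta\beta_{a-1}$. The constant cocycle $c=\delta\beta_{k-1}$ represents $\pm[\beta]=0$ under the Čech–de Rham isomorphism, so $c=\delta\tau c$.

Replace $\beta_{k-1}$ by $\beta_{k-1}-\tau c$. Then, for $a=k-1,\dots,1$ in turn, replace $\beta_{a-1}$ by $\beta_{a-1}-d\kappa\beta_a$. Each replacement makes the cochain $\delta$-closed and leaves its exterior derivative unchanged. So $Q\beta:=\kappa\beta_0$ is a global primitive of $\beta$. These formulas define a continuous linear map on all $k$-forms. ∎

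*Proof of Theorem C.* For a $(p-2)$-form $\alpha$, smooth on $M$ or holomorphic on $X$, define the field $P\alpha$ by $i_{P\alpha}\omega=d\alpha$. If $\alpha$ is real holomorphic, then $P\alpha$ is a real field in $\mathfrak g$, and $(P\alpha)|_M=P(\alpha|_M)$.

Write $QV$ for $Q(i_V\omega)$, so that $PQV=V$ for exact $V$. By continuity, the supremum of $|QV|$ on $M\cap K_{3r}$ is bounded by a multiple of some $C^m$-norm of $V$ on a compact set. Hence there is $s(r)\ge r$, with $s(0)=0$, such that

$$V=0\text{ on }M\cap B_{s(r)}\quad\Longrightarrow\quad QV=0\text{ on }M\cap B_{3r}.$$

Now admit only paths in $\mathcal A$ with velocity in $\mathfrak g$, and paths in $\operatorname{Diff}(M)$ with exact velocity. Define $D_r$ accordingly. Both kinds of path preserve $\omega$, so by (2) both are closed under products and inverses. Paths of the first kind restrict to paths of the second kind; in the volume case this uses $H^{n-1}(M;\mathbb R)=0$.

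The three lemmas carry over, with $s(r)$ in place of $3r$ in their hypotheses.

*Lemma 1* holds for real $W_t\in\mathfrak g$. The proof is the same, using only complete real fields in $\mathfrak g$.

*Lemma 2* holds for exact $V_t$. The forms $\alpha_t=QV_t$ are smooth in $t$ and vanish on $M\cap B_{3r}$. Approximate them by their cutoffs, and write these as $\sum_I f_I(t,\cdot)\,dx_I$ in the coordinates of $\mathbb R^q$, with $f_I$ compactly supported in $\{|y|\ge2r\}$. The real fields $P\big(\sum_I f_I^\lambda\,dz_I\big)\in\mathfrak g$ then approximate $V$ on $M$ and $0$ on $B_r$.

*Lemma 3* holds with $\chi(U^\nu-V)$ replaced by $P\big(\chi\,Q(U^\nu-V)\big)$. This field is exact, is supported in $\operatorname{supp}\chi$, tends to $0$, and equals $U^\nu-V$ on $N$. The proof uses nothing else about it.

The induction of Section 4 now applies with $s(r_j)$ in place of $3r_j$. Every $F_j$ preserves $\omega$, and hence so does $\Phi$. ∎

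In particular we recover [DHKW, Theorem 1.3]: if $\varphi$ in Corollary B preserves $dx_1\wedge\dots\wedge dx_n$, then $\Phi$ can be chosen to preserve $dz_1\wedge\dots\wedge dz_n$. Indeed, the affine map and the path in the proof of Corollary B then preserve volume, so only the density hypothesis needs checking.

By the holomorphic Poincaré lemma, the fields $(\partial_ih)\partial_j-(\partial_jh)\partial_i$, with $h$ a monomial and $i\ne j$, span a dense subspace of $\mathfrak g$. Write $h=fg$, where $f$ is a power of $z_j$ and $g$ is independent of $z_j$. This field is then $[f\partial_i,\,g\partial_j]$, a bracket of complete real fields in $\mathfrak g$.

## References

[ABS] A. Agrachev, Yu. Baryshnikov, A. Sarychev, *Ensemble controllability by Lie algebraic methods*, arXiv:1603.07133.

[AL] E. Andersén, L. Lempert, *On the group of holomorphic automorphisms of $\mathbb C^n$*, Invent. Math. 110 (1992), 371–388.

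[BT] R. Bott, L. W. Tu, *Differential Forms in Algebraic Topology*, Springer, 1982.

[DHKW] F. Deng, G. Huang, F. Kutzschebauch, E. F. Wold, *Holomorphic approximation for real diffeomorphism groups*, arXiv:2608.12565.

[DW] F. Deng, E. F. Wold, *Hamiltonian Carleman approximation and the density property for coadjoint orbits*, arXiv:1911.09505.

[FR] F. Forstnerič, J.-P. Rosay, *Approximation of biholomorphic mappings by automorphisms of $\mathbb C^n$*, Invent. Math. 112 (1993), 323–349.

[H] G. Huang, *Holomorphic approximation of symplectic diffeomorphisms for Calogero–Moser spaces*, arXiv:2404.08505.

[HK] G. Huang, F. Kutzschebauch, *Holomorphic approximation for Hamiltonian diffeomorphism groups via the symplectic density property*, arXiv:2610.13718.

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[KK] S. Kaliman, F. Kutzschebauch, *Criteria for the density property of complex manifolds*, Invent. Math. 172 (2008), 71–87.

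[KW] F. Kutzschebauch, E. F. Wold, *Carleman approximation by holomorphic automorphisms of $\mathbb C^n$*, J. Reine Angew. Math. 738 (2018), 131–148.

[P] V. P. Palamodov, *On a Stein manifold the Dolbeault complex splits in positive dimensions*, Math. USSR-Sb. 17 (1972), 289–316.

[V] D. Varolin, *The density property for complex manifolds and geometric structures*, J. Geom. Anal. 11 (2001), 135–160.

[We] A. Weil, *Sur les théorèmes de de Rham*, Comment. Math. Helv. 26 (1952), 119–145.

[Wh] H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934), 63–89.
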